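\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{runningexample}{Running example}

\newcommand{\MP}{\mathsf{MP}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Multidimensional beyond worst-case problems:\\
exact thresholds, two dimensions, and stochastic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{beyond worst-case problem (BWC)} asks for a strategy in a Markov
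decision process that meets some mean-payoff thresholds on every play and others
in expectation. Clemente and Raskin classified the multidimensional problem as
\coNP-complete when all thresholds are strict.

We strengthen this classification in three ways. First, the problem stays in
\coNP{} for every mixture of strict and non-strict worst-case, almost-sure and
expectation thresholds, with finite memory and with arbitrary memory. This covers
the exact attainment of Pareto-optimal vectors. Second, it is \coNP-hard with
only two worst-case dimensions, whereas with one it is equivalent to ordinary
mean-payoff games. In particular, two-dimensional mean-payoff games and energy
games are \coNP-complete. Finally, the classification cannot be extended to
stochastic games, where the problem is undecidable. The proof also shows that
stochastic games with multiple reachability objectives and randomized strategies
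are undecidable, which answers a question left open by Chen \emph{et al.}
\end{abstract}

\section{Introduction}

A weighted Markov decision process (MDP) can be read in two ways. If its random
choices are made by an opponent, it is a mean-payoff game, and one asks what the
controller can guarantee on every play. If they follow their probabilities, one
asks what she can obtain in expectation. The \emph{beyond worst-case problem
(BWC)} of Bruy\`ere \emph{et al.}~\cite{BFRR} asks for one strategy that meets a
threshold of each kind. Clemente and Raskin~\cite{CR} considered vectors of
weights. Their main theorem states that the problem is \coNP-complete for
finite-memory and for arbitrary strategies. With a single worst-case dimension
they place it in $\NP\cap\coNP$.

All thresholds in~\cite{CR} are strict, so it is enough there to approximate an
achievable vector. Strict thresholds cannot ask whether an optimum is attained,
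or require that a resource just break even. Moreover, the lower bound
in~\cite{CR} needs an unbounded number of dimensions.

\subsection{Contributions}

First, we allow each threshold to be strict or non-strict, and we allow
almost-sure thresholds next to the worst-case and expectation ones. The problem
remains in \coNP{} for finite-memory strategies (Theorem~\ref{thm:fin}) and for
arbitrary ones (Theorem~\ref{thm:inf}). The main step for finite memory is
Lemma~\ref{lem:signs}: whether a vector of edge frequencies can be realized
exactly depends only on its support and on the signs of its mean payoffs.

Second, we determine how the complexity depends on the number $k$ of worst-case
dimensions. The number of other dimensions may be arbitrary. For $k=1$ the problem
is polynomial-time Turing equivalent to mean-payoff games. For every fixed
$k\ge2$ it is \coNP-complete (Theorem~\ref{thm:hard}) and solvable in
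pseudo-polynomial time. Recent preprints solve mean-payoff games in polynomial
time; see Comin~\cite[Theorem~1]{Comin}, who refines an algorithm of OpenAI. By
that result the case $k=1$ is in \PTIME. Nothing else here depends on it.

Third, we show that the problem becomes undecidable when an adversary is present
in addition to chance (Theorem~\ref{thm:games}).

\subsection{Related works}

Multidimensional mean-payoff and energy games are \coNP-complete~\cite{VCDHRR}
and pseudo-polynomial in fixed dimension~\cite{CV,CJLS}. We know of no earlier
\coNP-hardness result in fixed dimension. Without a worst-case constraint,
expectation and probability thresholds in MDPs are handled by linear
programming~\cite{BBCFK,CKK}. Our linear system follows the two-phase pattern
of~\cite{BBCFK,CR}. Br\'azdil \emph{et al.}~\cite{BKN} optimize one expected mean
payoff under one energy constraint.

Exact attainment under a sure constraint has been studied for $\omega$-regular
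conditions: with a second parity condition~\cite{BRR}, with several reachability
objectives~\cite{BKW}, and with Streett conditions and pure finite-memory
strategies in games~\cite{YT}. The alternation of attempts and recovery periods
that we use goes back to~\cite{BFRR,CR,BRR}. Faces of the achievable polytope are
also central in~\cite{BKW}.

In stochastic games, maximizing the probability of one conjunction of mean-payoff
conditions is \coNP-complete~\cite{CD16}. For several expectation thresholds,
Chen \emph{et al.}~\cite{CFKSW} proved undecidability for pure strategies and
\textsf{PSPACE}-hardness for randomized ones. The randomized problem is decidable
for stopping games with two objectives~\cite{BF}, and its Pareto set can be
approximated~\cite{ACKWW}. To our knowledge its decidability has remained open.

\subsection{Illustrating example}\label{sec:example}

In state $s$ the controller may \emph{gamble}. She then moves to a random state,
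which returns to $s$ with a gain of $+1$ or $-1$, each with probability $1/2$.
Her other option is a loop with gain $1$ in the MDP $\G_1$, and a loop with gain
$0$ in $\G_0$. In $\G_\times$ it is an exit to an absorbing state with gain $1$.
The mean gain must be non-negative on every play. Subject to this, the expected
fraction of time spent gambling should be at least $\nu$. The achievable
thresholds are as follows.
\[
\begin{array}{l|ccc}
 & \G_1 & \G_0 & \G_\times\\ \hline
\text{arbitrary strategies} & \nu\le1 & \nu\le1 & \nu<1\\
\text{finite memory} & \nu<1 & \nu\le0 & \nu\le0
\end{array}
\]
In $\G_1$ she can gamble $N$ times, repay the deficit on the loop in expected time
$O(\sqrt N)$, and repeat. A finite-memory strategy must keep using the loop,
since otherwise repeated losses close a negative cycle. In $\G_0$ and $\G_\times$
nothing repays a loss, so it must eventually stop gambling. Yet in $\G_0$ every
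$\nu<1$ becomes achievable with finite memory once the worst-case threshold is
lowered by any positive amount. Thus the non-strict problem is not a limit of
strict ones. The first row is explained in Sec.~\ref{sec:inf}.

\subsection{Structure of the paper}

Sec.~\ref{sec:prelim} fixes notation and collects the known results that we use.
Sec.~\ref{sec:bwc} proves the upper bounds, first for finite and then for infinite
memory. Sec.~\ref{sec:hard} proves the lower bound, and Sec.~\ref{sec:games}
treats stochastic games.

\section{Preliminaries}\label{sec:prelim}

Numbers are written in binary. We write $\one$ for the all-ones vector and $1_s$
for the unit vector of $s$. We use twice the following fact~\cite[Theorem~6.3]{Rock}:
\begin{itemize}
\item[$(*)$] A convex dense subset of a convex set $Q\subseteq\R^d$ contains the
relative interior of $Q$.
\end{itemize}

\subsection{Weighted graphs}

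Let $(S,E)$ be a finite directed multigraph in which every state has an outgoing
edge. A \emph{play} is an infinite path. For $w:E\to\Z$, let $w(\rho)$ be the
total weight of a finite path $\rho$, and let $w\cdot x=\sum_e w(e)x_e$ for
$x\in\R^E$. The \emph{mean payoff} $\MP_w(\pi)$ is the limit inferior of the
average weights of the prefixes of $\pi$.

A \emph{constraint} is a tuple $u=(u_1,\dots,u_k)$ of weight functions, each
declared \emph{strict} or \emph{non-strict}. The notation above applies
componentwise. For a vector $a$ of values of $u$, we write $a\rhd0$ if $a_i>0$ for
strict $i$ and $a_i\ge0$ for the other $i$. Let $W\ge1$ bound the absolute values
of the weights in $u$.

\subsection{Markov decision processes}

An MDP partitions $S$ into states of Controller and random states. The edges
leaving a random state carry positive rational probabilities $p(e)$ with sum $1$.
A \emph{strategy} maps each finite path ending in a state of Controller to a
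distribution on the outgoing edges. Its \emph{outcomes} are the plays all of whose
prefixes have positive probability. It stays \emph{within} $F\subseteq E$ if its
outcomes use only edges of $F$. It \emph{ensures} a property if all its outcomes
have that property.

We describe strategies by procedures that make private random choices among
finitely many alternatives. By K\H{o}nig's lemma, every outcome is produced by a
run of the procedure.

\subsection{Markov chains}

A \emph{chain} over an MDP is a finite Markov chain whose nodes are labelled by
states and whose arcs are labelled by edges, compatibly with endpoints. Arcs have
positive probability and may be parallel. At a node labelled by a random state,
the arcs labelled by an outgoing edge $e$ must have total probability $p(e)$.

A \emph{finite-memory strategy} is a chain with an initial node from which all
nodes are reachable. This is the usual model with stochastic memory update, as
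in~\cite{CR}: a node is a pair of a state and a memory value.

A chain is \emph{safe} for $u$ if each of its cycles $c$ satisfies $u(c)\rhd0$.
Decomposing paths into simple cycles shows that a finite-memory strategy ensures
$\MP_u\rhd0$ if and only if it is safe.

In an \emph{irreducible} (strongly connected) chain, the edge frequencies
converge almost surely to a fixed vector $z$, called its \emph{frequency}. This
vector is a positive combination of the edge counts of all simple cycles. So if
the chain is safe, then $u_i\cdot z=0$ holds exactly when all its cycles have
$u_i$-weight $0$.

\subsection{End-components and flows}

An \emph{end-component} (EC) is a non-empty strongly connected set of edges that
contains all edges leaving its random states. The union of the ECs through a given
state is again an EC, if there are any.

A vector $y\in\R_{\ge0}^E$ is \emph{fair} if, at every random state, its values on
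the outgoing edges are proportional to their probabilities. Let
$\partial y\in\R^S$ be inflow minus outflow. A \emph{flow} is a fair vector $x$
with $\partial x=0$, and its \emph{mass} is $|x|=\sum_e x_e$. The support of a
flow is a disjoint union of ECs. If it is a single EC, then choosing edges in
proportion to $x$ gives an irreducible chain with frequency $x/|x|$. We call this
the \emph{memoryless strategy of} $x$.

\begin{proposition}[cf.~\cite{dA,BBCFK}]\label{prop:ec}
(a) Under any strategy, almost surely, the set $\Inf$ of edges taken infinitely
often is an EC, and every accumulation point of the edge frequencies is a flow of
mass $1$.

(b) Let $x$ be a flow of mass $1$ supported in an EC $U$. From every state of $U$,
some strategy within $U$ makes the edge frequencies converge to $x$ almost surely.
\end{proposition}

Fairness in (a) is the strong law for bounded martingale differences. For (b),
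write $x=\sum_i\alpha_ix_i$, where each $x_i$ is a flow of mass $1$ whose support
is an EC. In round $j$, for each $i$, walk at random in $U$ to the support of
$x_i$ and play its memoryless strategy for $\lceil\alpha_ij\rceil$ steps. By
exponential tail bounds and the Borel--Cantelli lemma, round $j$ almost surely
has edge counts $jx+o(j)$.

The next lemma describes the transient part of a play.

\begin{lemma}\label{lem:transient}
Let $F$ be the support of a fair vector. Consider a procedure that starts in
$s_0$, stays within $F$, and may stop. Let $\theta$ be an $S$-valued random
variable with law $\lambda$. Suppose that, almost surely, either the procedure
stops in $\theta$, or the play eventually remains in an EC $U\subseteq F$ through
$\theta$. Then $1_{s_0}+\partial y=\lambda$ for some fair $y$ that is supported in
$F$ and is positive on every edge taken with positive probability.
\end{lemma}

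\begin{proof}
A \emph{move} is an edge leaving a state of Controller, or the set of all edges
leaving a random state. For a move $a$ at $s$, let $b_a$ be the law of the next
state minus $1_s$. We must write $\lambda-1_{s_0}$ as a non-negative combination
of the $b_a$ for the moves in $F$, with positive coefficients on the moves that
are \emph{used}, that is, taken with positive probability.

Suppose this is impossible. By the theorem of the alternative, some $h\in\R^S$
satisfies $h\cdot b_a\le0$ for all moves in $F$ and $h\cdot\lambda\ge h(s_0)$,
where either the last inequality or the inequality of a used move is strict.

On an EC contained in $F$, the states minimizing $h$ are closed under successors,
so $h$ is constant there. Hence the value of $h$ along the play converges to
$h(\theta)$. Let $a_j$ be the $j$-th move. Bounded convergence gives
$h\cdot\lambda-h(s_0)=\sum_j\E[h\cdot b_{a_j}]$, where terms after stopping are
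zero. This sum is at most $0$, and it is negative if a used move has a strict
inequality. Both cases are contradictory.
\end{proof}

\subsection{Worst-case objective}

For worst-case questions, the random states belong to an opponent. Call a decision
problem involving a constraint of dimension $k$ \emph{tame} if it has these three
properties:
\begin{itemize}
\item it is in \coNP;
\item for fixed $k$, it is solvable in time polynomial in the input size and $W$;
\item for $k=1$, it is solvable in polynomial time with an oracle for mean-payoff
games.
\end{itemize}

\begin{proposition}[\cite{VCDHRR,CV}]\label{prop:mp}
Deciding whether Controller can ensure $\MP_u\ge0$ from a given state is tame. If
she cannot, the opponent has a pure memoryless spoiling strategy. If she can, then
for every $\varepsilon>0$ she ensures $\MP_u\ge-\varepsilon\one$ with a pure
finite-memory strategy.

In a graph, a play from $s$ with $\MP_u\ge\mu$ exists if and only if some strongly
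connected component reachable from $s$ carries a non-negative circulation $x$ of
mass $1$ with $u\cdot x\ge\mu$.
\end{proposition}

In an \emph{energy B\"uchi game} with unknown initial credit, Controller must keep
all total weights above some bound of her choice, and must take an edge of a given
set infinitely often.

\begin{proposition}[\cite{CRR,CJLS,CD12}]\label{prop:energy}
Deciding the winner of a $k$-dimensional energy B\"uchi game with unknown initial
credit is tame. If Controller wins, she wins with a pure finite-memory strategy.
\end{proposition}

Here finite memory and the \coNP{} bound come from~\cite{CRR}, and the bound for
fixed $k$ from~\cite{CJLS}. For $k=1$, the algorithm of~\cite{CD12} solves
polynomially many energy games, which are equivalent to mean-payoff games.

\begin{lemma}\label{lem:tests}
Given a state $s$ and sets $F,B\subseteq E$, the following questions are tame.
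\begin{itemize}
\item[(a)] Can Controller ensure $\MP_u\rhd0$ from $s$ within $F$?
\item[(b)] Is there a safe finite-memory strategy from $s$ within $F$ in which
every node can reach an arc labelled in $B$?
\end{itemize}
Moreover, if the answer to (a) is yes, then for all small $\delta>0$ she can
ensure $\MP_{u^\delta}\ge0$ from $s$ within $F$. Here $u^\delta$ is obtained from
$u$ by subtracting $\delta$ from every weight of every strict component.
\end{lemma}

\begin{proof}
Redirect the edges outside $F$ to a sink with a loop of weight $-\one$. We may
then assume $F=E$.

(a) Let $n=|S|$ and $\delta_0=((k+1)nW)^{-(k+1)}$. Suppose that some component is
strict and that Controller can ensure $\MP_u\rhd0$. Fix a pure memoryless strategy
of the opponent. By Proposition~\ref{prop:mp}, some reachable component of the
remaining graph carries a circulation $x$ of mass $1$ with $u\cdot x\rhd0$.

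Among the circulations of mass $1$ in this component, maximize $\delta$ subject to
$u^\delta\cdot x\ge0$. With one variable per simple cycle, this linear program has
$k+1$ rows and integer coefficients bounded by $nW$. Its optimum is positive, so
it is at least $\delta_0$ by Cramer's rule. Thus no pure memoryless strategy
spoils $\MP_{u^{\delta_0}}\ge0$, and Controller can ensure this condition. The
converse is clear. After scaling by $1/\delta_0$, Proposition~\ref{prop:mp}
applies.

(b) We adapt a gadget of Chatterjee and Doyen~\cite{CD11}. At a random state, the
opponent either \emph{picks} the edge or \emph{delegates} the choice to
Controller. After each edge, Controller may \emph{pay} one unit in all strict
components. She must keep all totals bounded below, and she must pay infinitely
often. In addition, infinitely often the opponent must pick or an edge of $B$ must
be taken. One extra bit of state merges the two B\"uchi conditions. By
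Proposition~\ref{prop:energy}, it suffices to show that she wins this game exactly
when the answer to (b) is yes.

Suppose that she wins with a pure finite-memory strategy. Use it in the MDP as
follows. If chance selects the edge that she would choose after a delegation,
update the memory as for a delegation. Otherwise update it as for a pick. Each
cycle of the resulting chain contains a payment and has non-negative weight after
payments. So the chain is safe. From every node, the path that consists only of
her own choices must meet $B$.

Conversely, let $H$ be a chain as in (b), with $N$ nodes. Controller tracks a node
of $H$. When she chooses, she follows a shortest path to an arc labelled in $B$.
When the opponent picks $e$, she follows any arc labelled $e$. She pays once every
$N$ steps. Each simple cycle has length at most $N$ and weight at least $1$ in the
strict components, so all totals stay bounded below. If the opponent picks only
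finitely often, then $B$ is met infinitely often.
\end{proof}

\section{Beyond worst-case synthesis}\label{sec:bwc}

An instance of the \emph{BWC problem} consists of an MDP, a state $s_0$, and three
constraints $u,v,r$. A \emph{solution} is a strategy from $s_0$ such that
\begin{itemize}
\item[(WC)] $\MP_u\rhd0$ on every outcome;
\item[(AS)] $\MP_v\rhd0$ almost surely;
\item[(EX)] $\E[\MP_r]\rhd0$.
\end{itemize}
Rational thresholds reduce to $0$ by shifting and scaling the weights. We write
$k$ for the dimension of $u$, and assume $k\ge1$ by adding a zero non-strict
component if necessary. The BWC problem of~\cite{CR} is the case where $v$ is
empty and all components are strict.

Both upper bounds use the following system. Let $M$ be a finite set of
\emph{modes}, where mode $m$ is attached to a state $s_m$. A \emph{plan} consists
of a fair vector $y$ and flows $x^m$, for $m\in M$, such that
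\begin{align}
&1_{s_0}+\partial y=\sum_m|x^m|\,1_{s_m},\tag{A}\\
&x^m=0,\quad\text{or}\quad u\cdot x^m\rhd0\ \text{ and }\ v\cdot x^m\rhd0
   \qquad(m\in M),\tag{B}\\
&r\cdot\sum_m x^m\rhd0.\tag{C}
\end{align}
By (A), the masses $|x^m|$ sum to $1$. The intended strategy follows $y$, enters
mode $m$ with probability $|x^m|$, and then has frequency $x^m/|x^m|$. We write
$F=\Supp(y)$. The \emph{states of} $F$ are $s_0$ and the endpoints of its edges.

\subsection{Finite-memory synthesis}

\subsubsection{Inside an EC}

Call a flow \emph{realizable} if it is a positive multiple of the frequency of a
safe irreducible chain.

\begin{lemma}\label{lem:glue}
If the supports of two realizable flows share a state, then their sum is
realizable.
\end{lemma}

\begin{proof}
Identify a node of the first chain with a node of the second that has the same
label. Give each arc its stationary frequency, scaled by the mass of the
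corresponding flow. This is a positive circulation on a strongly connected graph.
Normalizing it at each node gives a chain over the MDP for which it is stationary.
Each simple cycle lies in one of the two original chains, so the new chain is
safe.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $z$ be realizable. Let $x$ be a flow with the same support, such that
$u_i\cdot x$ and $u_i\cdot z$ have the same sign for every $i$. Then $x$ is
realizable.
\end{lemma}

\begin{proof}
Let $H$ realize $z$. Put $U=\Supp(z)$ and $Z=\{i:u_i\cdot z=0\}$, and write $u_Z$
for the components in $Z$. None of them is strict. The flows $x$ in the statement
form a relatively open convex cone $Q$. By Lemma~\ref{lem:glue}, the realizable
ones form a convex subcone. By $(*)$ it suffices to show that this subcone is
dense in $Q$.

Fix $x\in Q$ of mass $1$ and a state $s$ of $U$. We first build two kinds of
subroutines from $H$. Both terminate in finite expected time.

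\emph{Runs.} The run from a node $a$ to a node $b$ follows $H$ from $a$ until it
is at $b$. All cycles of $H$ have $u_Z$-weight $0$, so the $u_Z$-weight of a
completed run depends only on $a$ and $b$. Since $H$ is safe, a run loses at most
a fixed amount in any component of $u$.

For $e\in U$, choose an arc $a\to b$ labelled $e$. The run from $a$ to $b$
\emph{simulates} $e$: it leads from the source of $e$ to its target with
$u_Z$-weight exactly $u_Z(e)$. The run from $b$ to $a$ leads back with
$u_Z$-weight exactly $-u_Z(e)$.

Let $L\subseteq\Z^Z$ be the group generated by the $u_Z$-weights of closed walks
at $s$ in $U$. We can simulate such a walk forwards or backwards. Hence each
$g\in L$ is the exact $u_Z$-weight of a fixed sequence of runs from $s$ to $s$.
Expanding $g$ in a fixed basis of $L$ shows that $O(\|g\|)$ runs suffice.

\emph{Pumps.} A pump starts $H$ at a node $a$ labelled $s$. It stops at the first
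visit to $a$ at which every arc of $H$ has been taken. This needs finite memory. A
completed pump has $u_Z$-weight $0$. For $i\notin Z$, some simple cycle of $H$ has
$u_i$-weight at least $1$. The arc counts of a completed pump are those of this
cycle plus a non-negative circulation. So the pump has $u_i$-weight at least $1$.

\emph{Phases.} For an integer $N$, repeat the following phase, starting at $s$.
\begin{enumerate}
\item Play the memoryless strategy of $x$ for $N$ steps and record the path
$\rho$. Put $\Delta=\|u(\rho)-N\,u\cdot x\|$.
\item Return to $s$ by simulating a fixed path in $U$. The $u_Z$-weight of the
phase so far is an element $g\in L$ determined by $\rho$. Since $u_Z\cdot x=0$, we
have $\|g\|=O(1+\Delta)$. Cancel $g$ with $O(1+\Delta)$ further runs.
\item For $i\notin Z$ we have $u_i(\rho)\ge-\Delta$, so the $u_i$-weight so far is
surely at least $-O(1+\Delta)$. Execute enough pumps, and at least one, to raise
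this lower bound to $1$. Their number is $O(1+\Delta)$ and depends only on $\rho$.
\end{enumerate}
The implied constants depend neither on $N$ nor on $\rho$. Each of the finitely
many paths $\rho$ determines a fixed sequence of subroutines. So the procedure is
a finite irreducible chain, and it uses exactly the edges of $U$.

A cycle that avoids the start of a phase lies inside one subroutine, and therefore
projects to a closed walk of $H$. Any other cycle is a concatenation of complete
phases. Each of these has weight $0$ in $Z$ and at least $1$ elsewhere. Thus the
chain is safe and its frequency lies in $Q$.

This frequency is proportional to the expected edge counts of one phase. By the
ergodic theorem, Step~1 contributes $Nx+o(N)$, and $\E[\Delta]=o(N)$. Steps~2
and~3 therefore contribute $o(N)$. So the frequency tends to $x$ as $N\to\infty$.
\end{proof}

The next lemma is needed only for the case $k=1$.

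\begin{lemma}\label{lem:two-sided}
Let $k=1$. Suppose that two irreducible chains $H^+$ and $H^-$ use the same set
$U$ of edges, that all cycles of $H^+$ have weight $\ge0$, and that all cycles of
$H^-$ have weight $\le0$. Then some irreducible chain uses exactly the edges of
$U$ and has only cycles of weight $0$.
\end{lemma}

\begin{proof}
We may assume that $H^+$ has a positive cycle and $H^-$ a negative one. Let $K$
exceed $W$ times the number of nodes of $H^+$. Keep the total weight in memory.
Follow $H^+$ until the total is at least $K$, then $H^-$ until it is at most $-K$,
and so on. Each switch goes to a node labelled by the current state.

The total stays bounded, so this is a finite chain, and all its cycles have weight
$0$. Every node can reach a switch. Hence any bottom component contains a switch
to $H^+$. From there, every arc of $H^+$ can be taken before the next switch. This
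bottom component is the required chain.
\end{proof}

\subsubsection{The general case}

Take $M=S$ and $s_m=m$. For a plan, put $T=\{s:x^s\ne0\}$.

Given $F$ and $T$, replace the edges leaving each state of $T$ by one loop of
weight $\one$. Say that a state \emph{escapes} if, from it, some safe finite-memory
strategy reaches $T$ almost surely using only $F$ and these loops. This property
is preserved when $F$ and $T$ grow, and it is an instance of
Lemma~\ref{lem:tests}(b). A plan is \emph{good} if
\begin{itemize}
\item[(F1)] every state of $F$ escapes;
\item[(F2)] every non-zero $x^s$ is realizable, and $s$ lies on its support.
\end{itemize}

\begin{lemma}\label{lem:fin}
There is a finite-memory solution if and only if there is a good plan.
\end{lemma}

\begin{proof}
Let the chain $H$ be a solution, and let $F$ be the set of edges it uses. For each
bottom component $C$, let $p_C$ be the probability of reaching it, $z_C$ its
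frequency, and $\theta_C$ the label of one of its nodes. Put
$x^s=\sum_{C:\theta_C=s}p_Cz_C$.

Then (B) follows from (WC) and (AS), and (C) follows from (EX).
Lemma~\ref{lem:transient} gives a vector $y$ that satisfies (A) and has support
exactly $F$. Lemma~\ref{lem:glue} gives (F2). From any node, $H$ almost surely
reaches a bottom component, and hence $T$. This gives (F1).

Conversely, take a good plan. Let $M^+$ be the set of modes with $x^m\ne0$. Put
$\lambda_m=|x^m|$ and $\hat x^m=x^m/\lambda_m$. Let $\Lambda$ be the set of vectors
$\lambda'\in\R_{\ge0}^{M^+}$ for which
\[
1_{s_0}+\partial y'=\sum_m\lambda'_m1_{s_m}
\]
has a fair solution $y'$ supported in $F$. The pairs $(y',\lambda')$ form the
intersection of an affine space with the non-negative orthant of
$\R^F\times\R^{M^+}$. All coordinates of $(y,\lambda)$ are positive. Linear maps
preserve relative interiors, so $\lambda$ is in the relative interior of
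$\Lambda$.

Call $\lambda'\in\Lambda$ \emph{attained} if some finite-memory strategy satisfies
(WC) and makes the edge frequencies converge almost surely, with limit law
$\sum_m\lambda'_m\delta_{\hat x^m}$. If $\lambda$ is attained, then the attaining
strategy is a solution by (B) and (C). The attained vectors form a convex set,
since strategies can be mixed at the start. By $(*)$ it remains to show that they
are dense in $\Lambda$.

Fix $\lambda'\in\Lambda$ and a corresponding $y'$. Consider the procedure that, in
state $s$, takes an outgoing edge $e$ or enters a mode $m$ attached to $s$, with
probabilities proportional to $y'_e$ and $\lambda'_m$. Since $y'$ is fair, this
respects the probabilities at random states.

By induction on the number of steps, the expected number of uses of $e$ is at most
$y'_e$, and the probability of entering $m$ is at most $\lambda'_m$. So the
procedure almost surely enters a mode. Since $\sum_m\lambda'_m=1$, it enters $m$
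with probability exactly $\lambda'_m$.

Run this procedure for at most $N$ steps. If it has not entered a mode, use (F1)
until a state $t\in T$ is reached, and enter mode $t$. In mode $s$, play the chain
given by (F2). The resulting finite chain is safe. The law $\lambda''$ of its mode
lies in $\Lambda$, by Lemma~\ref{lem:transient} with entering a mode counted as
stopping. So $\lambda''$ is attained, and $\lambda''\to\lambda'$ as $N\to\infty$.
\end{proof}

\begin{runningexample}
In $\G_1$ the strategy of Sec.~\ref{sec:example} realizes a flow with full support
and positive mean gain for $N=1$. By Lemma~\ref{lem:signs}, every fraction of
gambling in $(0,1)$ is then realized exactly.
\end{runningexample}

\subsubsection{Complexity}

\begin{theorem}\label{thm:fin}
The finite-memory BWC problem with arbitrary strict and non-strict thresholds is
\coNP-complete. For fixed $k$ it is solvable in time polynomial in the input size
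and $W$. For $k=1$ it is polynomial-time Turing equivalent to mean-payoff games.
\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{thm:hard} below, and the case $k=1$ contains mean-payoff
games. For the upper bounds we decide whether a good plan exists.

The \emph{features} are the variables $y_e$ and $x^m_e$, together with the linear
forms $u_i\cdot x^m$, $v_i\cdot x^m$ and $r_i\cdot\sum_mx^m$. For a set $X$ of
features, let $P(X)$ be the polyhedron given by (A), the linear conditions
defining fair vectors and flows, non-negativity of all features, and vanishing of
the features outside $X$. Put
\[
F_X=\{e:y_e\in X\},\qquad U^s=\{e:x^s_e\in X\},\qquad T_X=\{s:U^s\ne\emptyset\}.
\]
Let $u^{[s]}$ be $u$ extended by a non-strict component $-u_i$ for each $i$ with
$u_i\cdot x^s\notin X$. An \emph{$s$-witness} is an irreducible chain within $U^s$
that is safe for $u^{[s]}$.

Start with all features, and apply the following rules in any order.
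\begin{itemize}
\item[(R1)] Reject if $P(X)$ is empty. Delete a feature that vanishes on $P(X)$.
\item[(R2)] If a form that is strict in (B) for mode $m$ is not in $X$, delete all
$x^m_e$. If a form that is strict in (C) is not in $X$, reject.
\item[(R3)] If $t$ does not escape with respect to $F_X$ and $T_X$, delete $y_e$
for all edges $e$ incident to $t$. Reject if $t=s_0$.
\item[(R4)] Delete $x^s_e$ if $e$ is outside the strongly connected component of
$s$ in $U^s$, or if no $s$-witness uses $e$.
\item[(R5)] For non-strict $i$, delete $u_i\cdot x^s$ if no $s$-witness has a cycle
of positive $u_i$-weight.
\end{itemize}

\emph{Correctness.} The rules preserve the invariant that every good plan lies in
$P(X)$, and they never reject if a good plan exists. For (R3) this follows from
the monotonicity of escaping. For (R4) and (R5), note that the chain realizing
$x^s$ in a good plan in $P(X)$ is an $s$-witness.

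Now suppose that no rule rejects or changes $X$. By (R1) and averaging, some point
of $P(X)$ is positive on exactly the features in $X$. By (R2) it is a plan, and by
(R3) it satisfies (F1).

Let $s\in T_X$. By (R4), the set $U^s$ is strongly connected, passes through $s$,
and is covered by $s$-witnesses. Add the witnesses provided by (R5), and glue them
all by Lemma~\ref{lem:glue}. We obtain a realizable flow with the same support and
signs as $x^s$. Lemma~\ref{lem:signs} then gives (F2).

\emph{The tests.} A witness using $e$ exists exactly when
Lemma~\ref{lem:tests}(b), for $u^{[s]}$, $U^s$ and $B=\{e\}$, has a positive answer
from some state. Indeed, any bottom component of the strategy is such a witness.

For (R5), subdivide each edge by a state of Controller where she may spend one
unit of $u_i$. Let $B$ be the set of spending edges. Erasing the spending from a
safe irreducible chain that uses $B$ gives a witness with a positive cycle.

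Conversely, take such a witness. Let $\phi(a)$ be the least $u_i$-weight of a path
from a fixed node to $a$. For each arc $a\to b$, labelled $e$ say, the integer
$u_i(e)+\phi(a)-\phi(b)$ is non-negative. It is positive for some arc, and
spending on that arc keeps the chain safe. So (R5) is also decided by
Lemma~\ref{lem:tests}(b).

\emph{The bounds.} There are polynomially many features. Each rule is triggered by
a polynomial-time condition or by negative answers to polynomially many \coNP{}
questions. A sequence of deletions that ends in rejection, together with
certificates for these answers, is therefore an \NP{} certificate that there is no
solution. All tests have dimension at most $2k$, which gives the bound for fixed
$k$.

For $k=1$, the only two-dimensional test is (R4) with $u^{[s]}=(u,-u)$. By (R2) we
need it only for non-strict $u$. Replace it by the two separate tests for $u$ and
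for $-u$, and delete $x^s_e$ if either fails. The invariant is still preserved. On
termination, gluing gives chains $H^+$ and $H^-$ with edge set $U^s$.
Lemma~\ref{lem:two-sided} then supplies the realizable flow needed above.
\end{proof}

\subsection{Infinite-memory synthesis}\label{sec:inf}

Call a set of edges \emph{winning} if Controller can ensure (WC) within it from
every endpoint of its edges. A union of winning sets is winning.

\subsubsection{Inside an EC}

\begin{lemma}\label{lem:retry}
Let $x$ be a flow of mass $1$ that is supported in an EC $U$ and satisfies
$u\cdot x\rhd0$.
\begin{itemize}
\item[(a)] For every $\varepsilon>0$ and every state of $U$, there is a strategy
within $U$ with a rule for aborting, as follows. It aborts with probability at
most $\varepsilon$. Every outcome that is never aborted satisfies (WC), and almost
all of these have frequency $x$.
\item[(b)] If $U$ is winning, then from every state of $U$ some strategy ensures
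(WC) and has frequency $x$ almost surely.
\end{itemize}
Also, let $F$ be winning, and suppose that a set $T$ is reachable within $F$ from
every endpoint of $F$.
\begin{itemize}
\item[(c)] From every endpoint of $F$, some strategy within $F$ ensures (WC) and
reaches $T$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $u^\delta\cdot x\ge0$ and such that Controller can
ensure $\MP_{u^\delta}\ge0$ within the winning set concerned
(Lemma~\ref{lem:tests}). All weights below refer to $u^\delta$. It suffices to
ensure $\MP_{u^\delta}\ge0$.

(a) Play the strategy of Proposition~\ref{prop:ec}(b). The average weights converge
almost surely to $u^\delta\cdot x\ge0$. By Egorov's theorem there is a sequence
$\beta_\ell=o(\ell)$ such that, with probability at least $1-\varepsilon$, every
prefix of length $\ell$ has weight at least $-\beta_\ell\one$, for all $\ell$.
Abort at the first violation.

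(b), (c) By the finite-memory approximation in Proposition~\ref{prop:mp}, there is
a sequence $\gamma_j=o(j)$ with the following property. From every state of the
winning set, Controller can play $j$ steps within it and collect weight at least
$-\gamma_j\one$. Call this the $j$-th \emph{recovery}.

Alternate \emph{attempts} and recoveries, using the $j$-th recovery after the
$j$-th attempt has ended. For (b), an attempt is the procedure of (a) with
$\varepsilon=1/2$, and it ends when it aborts. Almost surely some attempt never
ends, so the frequency is $x$. For (c), an attempt consists of $|S|$ steps in
which Controller chooses uniformly in $F$. It meets $T$ with probability bounded
away from $0$, so $T$ is reached almost surely.

It remains to check the worst case. For every $\eta>0$ there is a constant $C$
such that any $j$ initial steps of an attempt, and any complete recovery of length
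$j$, lose at most $\eta j+C$ in each component. The first $\ell$ steps of an
outcome meet $O(\sqrt\ell)$ attempts and recoveries. An unfinished recovery has
length $O(\sqrt\ell)$. So the total loss is at most $\eta\ell+O(\sqrt\ell)$. Since
$\eta$ is arbitrary, $\MP_{u^\delta}\ge0$.
\end{proof}

\subsubsection{The general case}

Take $M=S\times\{0,1\}$, with both modes $(s,0)$ and $(s,1)$ attached to $s$. A
mode $(s,0)$ may have to be abandoned, whereas a mode $(s,1)$ is final. Put
$T=\{s:x^{(s,1)}\ne0\}$. A plan is now \emph{good} if
\begin{itemize}
\item[(I1)] from every state of $F$, Controller can ensure (WC) within $F$, and
some path within $F$ leads to $T$;
\item[(I2)] every non-zero $x^{(s,0)}$ is supported in an EC $U\subseteq F$ through
$s$, and every non-zero $x^{(s,1)}$ is supported in a winning EC through $s$.
\end{itemize}

\begin{lemma}\label{lem:inf}
There is a solution if and only if there is a good plan.
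\end{lemma}

\begin{proof}
Take a solution, and let $F$ be the set of edges it takes with positive
probability. For a play $\pi$, let $\xi(\pi)$ be the lexicographically least
accumulation point of its edge frequencies. This choice is measurable, and
$\MP_w(\pi)\le w\cdot\xi(\pi)$ for every $w$.

Let $\theta$ be the first state of $\Inf$ in a fixed order. Assign to $\pi$ the
mode $(\theta,1)$ if $\Inf$ is contained in a winning EC, and the mode
$(\theta,0)$ otherwise. Let $x^m$ be the integral of $\xi$ over the plays of mode
$m$. By Proposition~\ref{prop:ec}(a), these are flows and they satisfy (I2).
Conditions (B) and (C) follow from $\MP_w\le w\cdot\xi$.
Lemma~\ref{lem:transient} gives $y$ with support exactly $F$.

To prove (I1), let $t$ be a state of $F$, and let $h$ be a history of positive
probability that ends in $t$. The strategy continued from $h$ stays within $F$.
It ensures (WC), since mean payoffs do not depend on prefixes.

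Among the extensions $h'$ of $h$ with positive probability, choose one that
minimizes the set $V$ of edges that can still be taken after $h'$. By minimality,
every edge of $V$ can still be taken after every further extension. Hence $V$ is
strongly connected. It is an EC, and the continuations of the strategy show that
it is winning. Almost every play extending $h'$ thus has a mode $(\theta,1)$ with
$\theta$ on $V$. So $V$ meets $T$, and $T$ is reachable from $t$ within $F$.

For the converse, repeat the second half of the proof of Lemma~\ref{lem:fin}, with
arbitrary strategies in the definition of an attained vector. Only the strategy
that approximates $\lambda'$ changes. It consists of the following parts.
\begin{itemize}
\item Follow $y'$ for at most $N$ steps, as before.
\item In mode $(s,1)$, play the strategy of Lemma~\ref{lem:retry}(b).
\item In mode $(s,0)$, play the strategy of Lemma~\ref{lem:retry}(a) with
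$\varepsilon=1/N$, in the EC given by (I2).
\item If no mode is entered within $N$ steps, or if mode $(s,0)$ aborts, then the
current state is a state of $F$. Use Lemma~\ref{lem:retry}(c) until some $t\in T$
is reached, and enter mode $(t,1)$.
\end{itemize}
Every outcome satisfies (WC). Let $\lambda''$ be the law of the last mode entered.
Apply Lemma~\ref{lem:transient}, counting entry into a final mode as stopping. A
play that remains in mode $(s,0)$ remains in an EC through $s$ contained in $F$,
so the lemma gives $\lambda''\in\Lambda$. Thus $\lambda''$ is attained, and again
$\lambda''\to\lambda'$ as $N\to\infty$.
\end{proof}

\begin{runningexample}
Gambling forever is a flow with mean gain $0$. In $\G_0$ and $\G_1$ it lies in a
winning EC, so Lemma~\ref{lem:retry}(b) attains $\nu=1$. In $\G_\times$,
Lemma~\ref{lem:retry}(a) gives every $\nu<1$. There (I1) forces positive mass on
the absorbing state, so $\nu=1$ is not attained.
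\end{runningexample}

\subsubsection{Complexity}

\begin{theorem}\label{thm:inf}
The BWC problem with arbitrary strategies and arbitrary strict and non-strict
thresholds is \coNP-complete. For fixed $k$ it is solvable in time polynomial in
the input size and $W$. For $k=1$ it is polynomial-time Turing equivalent to
mean-payoff games.
\end{theorem}

\begin{proof}
The lower bounds are as for Theorem~\ref{thm:fin}. For the upper bounds, we first
show that it is tame to decide whether some winning EC contains a given state $s$
and a given edge $e$.

Start with $V=E$. Repeatedly delete an edge that is outside the strongly connected
component of $s$ in $V$, or that is incident to a state from which (WC) cannot be
ensured within $V$. No edge of a winning EC through $s$ is ever deleted. When no
deletion is possible, $V$ is empty or is such an EC. By Lemma~\ref{lem:tests}(a),
a sequence of deletions that removes $e$ has an \NP{} certificate. The other two
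bounds follow from the same lemma.

Now use the algorithm of Theorem~\ref{thm:fin}, where $T_X$ is the set of states
$s$ with some $x^{(s,1)}_e\in X$. Keep (R1) and (R2). In (R3), replace escaping by
the property in (I1), which is also monotone in $F$ and $T$. Replace (R4) and (R5)
by these two rules:
\begin{itemize}
\item delete $x^{(s,0)}_e$ if no EC contained in $F_X$ contains both $s$ and $e$;
\item delete $x^{(s,1)}_e$ if no winning EC contains both $s$ and $e$.
\end{itemize}
Every good plan stays in $P(X)$. If the algorithm terminates without rejecting,
take a point of $P(X)$ that is positive on exactly the features in $X$. It is a
plan satisfying (I1). It satisfies (I2) because ECs through $s$, and winning ECs
through $s$, are closed under union. All tests are tame, so the bounds follow as
before, by Lemma~\ref{lem:inf}.
\end{proof}

\begin{remark}
The proofs above also repair two points in the arXiv version of~\cite{CR}. Its
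system $T'$ requires a positive payoff in \emph{every} maximal EC. This fails on a
positive instance in which $s_0$ has a loop of weight $-1$ and an edge to a state
with a loop of weight $1$. Also, its algorithms call a \coNP{} oracle repeatedly,
which by itself gives only $\PTIME^{\NP}$. Membership in \coNP{} comes from the
fact that each deletion above is sound regardless of the others.
\end{remark}

\section{Two worst-case dimensions}\label{sec:hard}

A convex combination of two weight functions depends on one real parameter. We
let the opponent encode a truth assignment in this parameter, and we decode it by
repeated folding, as in the tent map. Controller's side of the proof is
Blackwell's approachability argument~\cite{Blackwell}; compare the hyperplane
technique of~\cite{CV}.

\begin{theorem}\label{thm:hard}
The BWC problem is \coNP-hard for $k=2$, with no almost-sure or expectation
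constraint. This holds for both classes of strategies and for every choice of
strict and non-strict components.
\end{theorem}

\begin{proof}
Let $\varphi$ be a CNF formula with variables $1,\dots,m$. Put $K=2^{m+1}$ and
$c_j=2^{m+1-j}$. For $t\in[-K,K]$ define
\[
f_1(t)=t,\qquad f_{j+1}(t)=|f_j(t)|-c_j\quad(1\le j<m).
\]
For all signs $\epsilon_1,\dots,\epsilon_m\in\{\pm1\}$, some $t\in[-K,K]$ satisfies
$\epsilon_jf_j(t)\ge2$ for every $j$. To see this, set $a_m=2\epsilon_m$ and
$a_j=\epsilon_j(a_{j+1}+c_j)$. Downward induction gives
$2\le\epsilon_ja_j\le2c_j-2$. Then $t=a_1$ satisfies $f_j(t)=a_j$ for all $j$.

We label each edge $e$ by an affine function $\ell_e(t)$, and put
$u_1(e)=\ell_e(-K)$ and $u_2(e)=\ell_e(K)$. The convex combinations of $u_1$ and
$u_2$ are then exactly the weight functions $e\mapsto\ell_e(t)$ with $t\in[-K,K]$.
Random states choose uniformly, and the edges are as follows.
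\begin{itemize}
\item The initial state $o$ belongs to Controller. It has an edge labelled $1$ to
each clause.
\item A clause is a random state. It has an edge labelled $0$ to $N_j$ if it
contains variable $j$ positively, and to $P_j$ if it contains it negatively.
\item $P_{j+1}$ belongs to Controller. It has edges labelled $-c_j$ to $P_j$ and
$N_j$.
\item $N_{j+1}$ is random. It has edges labelled $c_j$ to $P_j$ and $N_j$.
\item $P_1$ and $N_1$ return to $o$ by edges labelled $t$ and $-t$, respectively.
\end{itemize}
The construction takes polynomial time. A \emph{round} is a path from $o$ to its
next visit.

Fix $t$, and let Controller maximize the sum of the labels up to the end of the
round, against an opponent. By induction, the value of $P_j$ is $f_j(t)$ and the
value of $N_j$ is $-f_j(t)$. Let $V(t)$ be the value of a whole round.

Suppose that $\varphi$ is satisfiable. Choose $t$ with $f_j(t)\ge2$ for the true
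variables and $f_j(t)\le-2$ for the false ones. Every clause then has a successor
of value at most $-2$, so $V(t)\le-1$. The opponent can thus make a fixed convex
combination of $u_1$ and $u_2$ lose at least $1$ in every round. Hence every
strategy has an outcome with $\MP_{u_1}<0$ or $\MP_{u_2}<0$.

Suppose that $\varphi$ is unsatisfiable. For any $t$, the assignment that makes
$j$ true exactly when $f_j(t)\ge0$ falsifies some clause. All successors of that
clause have value at least $0$, so $V(t)\ge1$.

Let $g_i\in\Z^2$ be the weight of round $i$ minus $\one$, and let the integer $B$
bound its Euclidean norm. Let $\lambda_i\ge0$ be the componentwise negative part
of $g_1+\dots+g_i$. Since $V\ge1$ everywhere, Controller can play round $i+1$ so
that $\lambda_i\cdot g_{i+1}\ge0$. The norm of $\lambda_{i+1}$ is the distance
from $g_1+\dots+g_{i+1}$ to the non-negative quadrant. Therefore
\[
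\|\lambda_{i+1}\|^2\le\|g_{i+1}-\lambda_i\|^2\le\|\lambda_i\|^2+B^2 .
\]
After $i=B^2+1$ rounds, both total weights are at least $i-B\sqrt i>0$. Controller
then restarts. This pure finite-memory strategy ensures that both mean payoffs are
positive.
\end{proof}

In the satisfiable case the opponent makes some total weight unbounded below. In
the unsatisfiable case Controller keeps both totals bounded below. With the upper
bounds of~\cite{VCDHRR}, we obtain the following.

\begin{corollary}
Two-dimensional lim-inf mean-payoff games, and two-dimensional energy games with
unknown initial credit, are \coNP-complete.
\end{corollary}

\section{Stochastic games}\label{sec:games}

A \emph{stochastic game} has a third kind of state, owned by Adversary. Outcomes
range over all his choices, and (AS) and (EX) must hold against each of his
strategies. A \emph{terminal} is a state whose only edge is a loop. The $r$-weight
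of this loop is its \emph{payoff}, which we allow to be rational. A game is
\emph{stopping} if all strategies reach a terminal almost surely.

\begin{theorem}\label{thm:games}
The BWC problem for stochastic games is undecidable in fixed dimension. This holds
for both classes of strategies, and both when all thresholds are strict and when
all are non-strict. Except in the non-strict finite-memory case, it holds for
stopping games with only an expectation constraint.
\end{theorem}

We reduce from the strict emptiness problem for probabilistic automata. The input
consists of rational column-stochastic $d\times d$ matrices $A_1,A_2$, a rational
distribution $\alpha$, and a rational vector $f$. Here $f$ is the indicator of the
accepting states minus the cut-point. For words over $\{1,2\}$, put
$\alpha_\epsilon=\alpha$ and $\alpha_{wa}=A_a\alpha_w$. Call $w$ \emph{accepted} if
$f\cdot\alpha_w>0$. It is undecidable whether some word is accepted, already for
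$d=46$~\cite{BC}.

Payoffs lie in $\R^d\times\R^d$. For $b\in\{0,1\}$, let $\iota_b$ embed $\R^d$ as
block $b$, and put $\bar b=1-b$. After a word $w$, the letter $b$ denotes
$|w|\bmod2$.

The \emph{menu} of a rational polytope is a state of Controller with one terminal
successor for each vertex, whose payoff is that vertex. By randomizing there, she
selects an arbitrary point of the polytope as expected payoff.

\subsection{Non-strict thresholds}

As in~\cite{CFKSTU,CFKSW}, two opposite non-strict thresholds express an exact
expectation. Let $D$ be the simplex of distributions, and put
$K=\{x\in D:f\cdot x\le0\}$. If $K$ is empty then every word is accepted, so
assume that it is not. The game starts in $q_0$ and has the following states.
\begin{itemize}
\item In $q_b$, Adversary either \emph{checks}, by moving to the menu of
$\iota_bK$, or chooses a letter $a$ and moves to $q_{b,a}$.
\item The random state $q_{b,a}$ moves with probability $1/2$ each to $q_{\bar b}$
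and to the menu of $\{2\iota_bg-\iota_{\bar b}A_ag:g\in D\}$.
\end{itemize}
This game is stopping.

\begin{lemma}\label{lem:nonstrict}
Controller can obtain expected payoff exactly $\iota_0\alpha$ against every
strategy of Adversary if and only if no word is accepted.
\end{lemma}

\begin{proof}
Suppose that no word is accepted. After $w$, Controller answers a check with
$\iota_b\alpha_w$. In the menu that follows a further letter $a$, she selects
$g=\alpha_w$. We have
\[
\iota_b\alpha_w=\tfrac12\iota_{\bar b}\alpha_{wa}
 +\tfrac12\bigl(2\iota_b\alpha_w-\iota_{\bar b}A_a\alpha_w\bigr).
\]
So the process that equals $\iota_b\alpha_w$ in $q_b$, and equals the payoff at a
terminal, is a bounded martingale under every strategy of Adversary. The expected
payoff is therefore $\iota_0\alpha$.

Conversely, fix a successful strategy. Let $\iota_bx_w$, with $x_w\in K$, be its
answer to a check after $w$. Let $\tau_w$ be the strategy of Adversary that spells
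$w$ and then checks. From $\tau_\epsilon$ we get $x_\epsilon=\alpha$.

The strategies $\tau_w$ and $\tau_{wa}$ give the same expected payoff. They differ
only after $w$ has been spelled, which has positive probability. Hence, for some
$g\in D$,
\[
\iota_bx_w=\tfrac12\iota_{\bar b}x_{wa}
 +\tfrac12\bigl(2\iota_bg-\iota_{\bar b}A_ag\bigr).
\]
Block $b$ gives $g=x_w$, and then block $\bar b$ gives $x_{wa}=A_ax_w$. So
$\alpha_w=x_w\in K$ for every $w$.
\end{proof}

\subsection{Strict thresholds}

Now Controller spells the word, and the automaton is simulated on a separating
hyperplane. Put $z_w=\one+\alpha_w\in[1,2]^d$. Since $\one\cdot z_w=d+1$, the
matrices and the vector
\[
B_a=A_a+\frac{(\one-A_a\one)\one^{\top}}{d+1},\qquad
f'=f-\frac{f\cdot\one}{d+1}\,\one
\]
satisfy $B_az_w=z_{wa}$ and $f'\cdot z_w=f\cdot\alpha_w$. Put
$\lambda^\epsilon=\iota_0z_\epsilon+\iota_1\one$. The game has the following
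states.
\begin{itemize}
\item The initial state is random. It moves with probability $1/2$ each to $q_0$
and to the menu of $\{\nu:\nu\cdot\lambda^\epsilon=0,\ \|\nu\|_\infty\le1\}$.
\item In $q_b$, Controller either \emph{stops}, by moving to the menu of the
segment from $0$ to $\iota_bf'$, or chooses a letter $a$ and moves to $d_{b,a}$.
\item In $d_{b,a}$, Adversary moves either to a terminal with payoff $\iota_b\one$
or to $c_{b,a}$.
\item The random state $c_{b,a}$ moves with probability $1/2$ each to $q_{\bar b}$
and to the menu of
$\{\iota_{\bar b}g-\frac12\iota_bB_a^{\top}g:\|g\|_\infty\le1\}$.
\end{itemize}
This game is also stopping.

\begin{lemma}\label{lem:strict}
If some word is accepted, then there are $\kappa>0$ and a finite-memory strategy
that guarantees expected payoff at least $\kappa\one$. Otherwise no strategy makes
all components of the expected payoff positive against every strategy of
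Adversary.
\end{lemma}

\begin{proof}
Let $w=a_1\cdots a_m$ be accepted. For a small $\eta>0$, put $g_m=\eta f'$ and
$g_{j-1}=\frac14B_{a_j}^{\top}g_j$. Controller spells $w$, stops, and selects
$\iota_bg_m$. In the menu that follows $a_j$, she selects $g=-g_j$.

We claim that she guarantees at least $\iota_bg_j$ from $q_b$ after $j$ letters.
This follows by downward induction on $j$, from
\[
\tfrac12\iota_{\bar b}g_j
 +\tfrac12\bigl(-\iota_{\bar b}g_j+\tfrac12\iota_bB_{a_j}^{\top}g_j\bigr)
 =\iota_bg_{j-1}\le\iota_b\one ,
\]
where the inequality holds for small $\eta$.

Now $\lambda^\epsilon\cdot\iota_0g_0=4^{-m}\eta\,f'\cdot z_w>0$. So
$\iota_0g_0+\nu=2\kappa\lambda^\epsilon$ for some $\kappa>0$ and some $\nu$
orthogonal to $\lambda^\epsilon$. For small $\eta$ all her selections, including
$\nu$, lie in their menus. By selecting $\nu$ in the initial menu, she guarantees
$\kappa\lambda^\epsilon\ge\kappa\one$.

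Suppose now that no word is accepted, and fix a strategy of Controller. For a
history $h$, let $\gamma_i(h)$ be the infimum, over the strategies of Adversary,
of the expected $i$-th payoff from $h$ on. At random states and states of
Controller, the vector $\gamma(h)$ is the weighted average over the successors. At
states of Adversary, it is the componentwise minimum. For each $i$, Adversary
attains the infimum by always choosing a minimizing successor, because the game is
stopping.

Define $\lambda^{wa}$ from $\lambda^w$ by keeping block $b$ and replacing block
$\bar b$ with $2^{-|w|-1}z_{wa}$. Block $b$ of $\lambda^w$ is $2^{-|w|}z_w$. Its
block $\bar b$ is at least $2^{-|w|}\one$. This has two consequences:
\begin{itemize}
\item $\lambda^w-\lambda^{wa}$ is non-negative and vanishes on block $b$;
\item $\lambda^{wa}$ is orthogonal to the menu that follows $c_{b,a}$.
\end{itemize}

Let $V(w)=\lambda^w\cdot\gamma(h_w)$, where $h_w$ is the history that spells $w$
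and ends in $q_b$. Let $\gamma^d$ and $\gamma^c$ be the values of $\gamma$ at its
extensions to $d_{b,a}$ and $c_{b,a}$. Since $\gamma^d\le\gamma^c$ and
$\gamma^d\le\iota_b\one$, we get
\[
\lambda^w\cdot\gamma^d
 \le\lambda^{wa}\cdot\gamma^c+(\lambda^w-\lambda^{wa})\cdot\iota_b\one
 =\tfrac12V(wa).
\]
Stopping contributes at most $0$, because $f'\cdot z_w\le0$. Hence
$V(w)\le\max\{0,\frac12V(w1),\frac12V(w2)\}$. As $V$ is bounded, it follows that
$V\le0$.

At the initial state we then have
$\lambda^\epsilon\cdot\gamma=\frac12V(\epsilon)\le0$. Since $\lambda^\epsilon$ is
positive, some $\gamma_i$ is at most $0$, and Adversary attains it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
Lemma~\ref{lem:strict} covers strict thresholds for both classes of strategies, in
dimension $2d$. Lemma~\ref{lem:nonstrict} covers non-strict thresholds for
arbitrary strategies, in dimension $4d$.

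For the remaining case, move initially with probability $1/2$ each to the game of
Lemma~\ref{lem:strict} and to the MDP $\G_1$ of Sec.~\ref{sec:example}. Let $u$ be
the gain on $\G_1$ and $0$ elsewhere. On $\G_1$, let $r$ be $-\one$ on the loop and
$0$ on the other edges. All thresholds are non-strict.

A safe finite-memory strategy has expected mean payoff $-\varepsilon\one$ in
$\G_1$. Here $\varepsilon$ is necessarily positive, but can be made arbitrarily
small. By Lemma~\ref{lem:strict}, a finite-memory solution therefore exists
exactly when some word is accepted.
\end{proof}

\begin{corollary}
Consider stopping stochastic games with a fixed, sufficiently large number of
target states. It is undecidable whether some randomized strategy reaches each
target with at least a given probability against every strategy of Adversary. The
same holds with strict inequalities.
\end{corollary}

\begin{proof}
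Take either of the two stopping games above, with thresholds shifted to $0$ and
payoffs in $[-C,C]^e$. Replace each terminal with payoff $\rho$ by a random state.
It moves to target $i$ with probability $(C+\rho_i)/(2Ce)$, and otherwise to a
sink. Use the threshold $1/(2e)$ for every target.
\end{proof}

\section{Conclusions}

For MDPs, the multidimensional BWC problem has the same complexity for every
mixture of strict and non-strict thresholds, and for both classes of strategies.
It is equivalent to mean-payoff games with one worst-case dimension, and it is
\coNP-complete with two or more. For stochastic games it is undecidable.

We have not bounded the memory of finite-memory solutions. We have also not tried
to minimize the dimension in Theorem~\ref{thm:games}. In particular, our results
do not cover stochastic games that combine a worst-case constraint with a single
expectation threshold.

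\end{document}
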